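\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}
\usepackage[capitalise,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\poa}{\mathrm{PoA}}
\newcommand{\pos}{\mathrm{PoS}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\SP}{\mathcal{SP}}
\newcommand{\BS}{\mathcal{BS}}
\newcommand{\AU}{\mathcal{AU}}
\newcommand{\comp}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rp}{\mathbb{R}_{\geq 0}}
\newcommand{\vv}[1]{\mathbf{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{The Pareto Frontier of Inefficiency\\ without Anonymity or Determinism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

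\begin{abstract}
Filos-Ratsikas, Giannakopoulos and Lazos determined the trade-off between the Price of Anarchy (PoA) and the Price of Stability (PoS) of deterministic, anonymous, task-independent mechanisms for scheduling on $n$ unrelated machines. Their Pareto frontier is the curve $(\poa-1)(\pos-1)=(n-1)^2$. We remove the first two hypotheses. Without anonymity the frontier stays the same, which answers a question of theirs. With randomization it becomes $(\poa-1)(\pos-1)=(n-1)^2/4$. This lower bound holds for all $n$, and a family of mechanisms $\BS_\gamma$ attains the whole curve, for every $n\geq 8$ under the expected makespan and for every $n\geq2$ under the fractional makespan.

We also determine what randomized mechanisms can achieve when task-independence is removed as well. The trade-off then disappears: for every $n\geq 2$ and $\varepsilon>0$ there is a mechanism with $\pos=1$ and $\poa\leq1+\varepsilon$, while $\poa=1$ is impossible.
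\end{abstract}

\section{Introduction}
\label{sec:intro}

In the scheduling problem of Nisan and Ronen~\cite{NR01}, tasks must be assigned to $n$ selfish machines whose processing times the designer does not know, and the designer uses payments to obtain a schedule of small makespan. The limits of \emph{truthful} mechanisms are now well understood. The best deterministic approximation ratio is $n$~\cite{CKK23}, and the best randomized one is $(n+1)/2$ for $n\geq7$~\cite{Li26,ACKKS26,WXZ26}.

A mechanism that need not be truthful is judged by its Nash equilibria, and it may have many. The \emph{Price of Anarchy}~\cite{KP99} measures the worst of them and the \emph{Price of Stability}~\cite{ADKTWR08} the best. Filos-Ratsikas, Giannakopoulos and Lazos~\cite{FGL} asked which pairs of guarantees a single mechanism can offer. Their main theorem says that every deterministic, anonymous, task-independent mechanism with finite PoA satisfies
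\begin{equation}\label{eq:fgl}
(\poa-1)(\pos-1)\geq (n-1)^2,
\end{equation}
and that Second-Price auctions with a relative reserve price attain this bound. Without anonymity they obtain the constant $(n-1)^2/2$, and they ask for the tight bound.

This paper examines what each of the three hypotheses behind~\eqref{eq:fgl} contributes. Randomization needs particular attention. The bounds of~\cite{FGL} rely on a machine either receiving a task or not receiving it, and they do not apply to lotteries.

\subsection{Our Contributions}

Call a pair of reals $\alpha,\beta\geq1$ \emph{achievable} in a class of mechanisms if some member of the class has $\poa\leq\alpha$ and $\pos\leq\beta$. As in~\cite{FGL}, equilibria are pure. \Cref{tab:results} gives the achievable pairs in three classes.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
Class & $(\alpha,\beta)$ is achievable if and only if & Range & \\
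\midrule
Deterministic, task-independent & $\alpha\geq n$, \ $(\alpha-1)(\beta-1)\geq(n-1)^2$ & $n\geq2$ & Cor.~\ref{cor:det}\\[2pt]
Randomized, task-independent & $\alpha\geq \frac{n+1}2$, \ $(\alpha-1)(\beta-1)\geq\frac{(n-1)^2}{4}$ & $n\geq8$ & Cor.~\ref{cor:rand}\\[2pt]
Randomized, unrestricted & $\alpha>1$ & $n\geq2$ & Cor.~\ref{cor:all}\\
\bottomrule
\end{tabular}
\caption{Achievable pairs for the (expected) makespan. Anonymity is not assumed in any row.}
\label{tab:results}
\end{table}

\paragraph{The task-independent frontier:} We first prove~\eqref{eq:fgl} without anonymity (\cref{thm:det}), closing the gap left in~\cite[Section~5.2]{FGL}. Our main result is the frontier for randomized mechanisms in which the allocation probabilities and payments of a task depend only on the reports for that task. We prove the lower bound $(n-1)^2/4$ for all $n$ (\cref{thm:rand}). For $n\geq8$ and every $\gamma\geq1$ we then construct a mechanism $\BS_\gamma$ with
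\[
\poa(\BS_\gamma)=1+\frac{(n-1)\gamma}{2}
\qquad\text{and}\qquad
\pos(\BS_\gamma)=1+\frac{n-1}{2\gamma}
\]
(\cref{thm:poa,thm:pos}). In this mechanism the machines elect a favourite for each task, and the favourite's bid is discounted by the factor $\gamma$.

The mechanism correlates the lotteries of different tasks. If they are drawn independently, the two upper bounds hold for every $n$ with $n+8$ in place of $n-1$, so the frontier is asymptotically the same. For the fractional makespan the frontier is exact for every $n\geq2$ (\cref{thm:alln}). We do not determine the exact frontier for the expected makespan when $n\leq7$. Some restriction on $n$ is necessary, since we show that for $n=2$ the curve cannot be attained throughout (\cref{sec:few}).

\paragraph{All randomized mechanisms:} Every deterministic mechanism has $\poa\geq n$, and $\pos=1$ forces its PoA to be unbounded~\cite[Theorem~1 and Corollary~1]{FGL}. Both statements fail for randomized mechanisms: we obtain $\pos=1$ together with $\poa\leq1+\varepsilon$ (\cref{thm:audit}). Thus, with randomization, the worst equilibrium of a non-truthful mechanism can beat every truthful mechanism by a factor linear in $n$.

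\subsection{Related Work}

\subsubsection{Randomized Truthful Scheduling}

Christodoulou, Koutsoupias and Kov\'acs~\cite{CKK10} introduced the Square rule for fractional scheduling. They showed that its ratio $(n+1)/2$ is optimal among task-independent rules. Lu and Yu~\cite{LY08} truncated it to the Bounded-Square rule and obtained a randomized mechanism with ratio $(n+5)/2$. The lower bound $(n+1)/2$ was recently extended to all truthful-in-expectation mechanisms~\cite{Li26,ACKKS26,WXZ26}. Li~\cite{Li26} matched it for $n\geq7$ by combining Bounded-Square with the rounding of Shmoys and Tardos~\cite{ST93}. That paper also settles $n=2,3$ and leaves $n=4,5,6$ open.

At $\gamma=1$, our allocation rule and its load analysis are those of~\cite{LY08,Li26}, up to the treatment of ties at the cutoff. What we add is control of all equilibria, through the votes and a modified payment, and the analysis for $\gamma>1$, which uses a sharper rounding inequality. Our lower bounds combine the pair of instances used in~\cite{FGL} with averaging over pairs of machines, as in~\cite{CKK10}.

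Scaling bids in favour of a recommended machine is an idea from mechanism design with predictions~\cite{XL22,BGT23,CLW26}. The closest version is the output-advice mechanism of Christodoulou, Sgouritsa and Vlachos~\cite{CSV24}. There the recommendation comes from outside, whereas here the machines choose it in equilibrium.

\subsubsection{Randomization in the Strategic Setting}

Giannakopoulos, Koutsoupias and Kyropoulou~\cite{GKK16} obtain a PoA close to $1$ for a single task, in a model without money in which machines are bound by their reports. In implementation theory, Matsushima~\cite{Mat88} and Abreu and Sen~\cite{AS91} showed that an arbitrarily small probability of error removes the obstacle of Maskin monotonicity~\cite{Mas99}. The mechanism of \cref{sec:all} follows this principle of virtual implementation. It borrows from Abreu and Matsushima~\cite{AM92} the device of eliciting types with a rarely used lottery. The points specific to scheduling are that costs are unbounded or zero, payments are nonnegative, and the error must be multiplicative.

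\section{Model and Notation}
\label{sec:model}

Fix a set $N=\{1,\dots,n\}$ of $n\geq2$ machines. An instance with $m$ tasks is a matrix $\vv t\in\Rp^{n\times m}$, where $t_{ij}$ is the cost of task $j$ on machine $i$. We write $\vv t_i$ for a row, $\vv t^j$ for a column, and $\opt(\vv t)$ for the least makespan of an integral schedule.

A \emph{randomized mechanism} is defined for every $m$. It maps reports $\vv s\in\Rp^{n\times m}$ to payments $p_i(\vv s)\geq0$ and a random schedule $X\in\{0,1\}^{n\times m}$ with $\sum_iX_{ij}=1$ for all $j$. Let $x_{ij}(\vv s)=\E X_{ij}$. The utility of machine $i$ is $p_i(\vv s)-\sum_jx_{ij}(\vv s)t_{ij}$. An \emph{equilibrium} is a profile $\vv s$ at which no machine can raise her utility by changing her row. Following~\cite{FGL}, we consider only mechanisms for which the set $\mathcal Q_{\vv t}$ of equilibria is nonempty for every $\vv t$. With $C(\vv s|\vv t)=\E\max_i\sum_jX_{ij}t_{ij}$ denoting the expected makespan, we set
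\[
\poa=\sup_{m,\vv t}\ \sup_{\vv s\in\mathcal Q_{\vv t}}\frac{C(\vv s|\vv t)}{\opt(\vv t)},
\qquad
\pos=\sup_{m,\vv t}\ \inf_{\vv s\in\mathcal Q_{\vv t}}\frac{C(\vv s|\vv t)}{\opt(\vv t)},
\]
where $0/0=1$. For deterministic mechanisms these are the definitions of~\cite{FGL}. Where we say so, we replace $C$ by the \emph{fractional makespan} $\max_i\sum_jx_{ij}t_{ij}\leq C$ and keep the same benchmark.

A report need not be read as a list of costs. Any message set with the cardinality of the continuum can be put in bijection with $\Rp^m$, and we describe our mechanisms in terms of the decoded messages. For example, one number $s\geq0$ encodes a bid $b\geq0$ and a vote $k\in N$ through $s=n\lfloor b\rfloor+(k-1)+(b-\lfloor b\rfloor)$.

\subsection{Task-Independent Mechanisms}

\begin{definition}[Task-independence]\label{def:ti}
A mechanism is \emph{task-independent} if for every $m$ there are single-task mechanisms $\comp_j=(\vv y^j,\vv q^j)$, $j=1,\dots,m$, called its \emph{components}, such that $x_{ij}(\vv s)=y^j_i(\vv s^j)$ and $p_i(\vv s)=\sum_jq^j_i(\vv s^j)$.
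\end{definition}

These are the equations of~\cite[Definition~1]{FGL}, read for allocation probabilities. The components may depend on $j$ and $m$, and nothing is assumed about the joint distribution of the columns of $X$. Utilities are sums over tasks. Hence $\vv s$ is an equilibrium under $\vv t$ exactly when each $\vv s^j$ is an equilibrium of $\comp_j$ under $\vv t^j$.

\subsection{The Square Rules}

We use the standard single-parameter payments~\cite{Mye81,AT01}. Suppose that a machine who reports $z$ receives a task with probability $g(z)$, where $g$ is nonincreasing and integrable, and is paid
\begin{equation}\label{eq:pay}
P_g(z)=zg(z)+\int_z^\infty g(\zeta)\,d\zeta\ \leq\ \int_0^\infty g(\zeta)\,d\zeta .
\end{equation}
If her cost is $\tau$, then reporting $\tau$ gives her nonnegative utility, and reporting $z$ instead loses exactly
\begin{equation}\label{eq:loss}
\int_\tau^z\bigl(g(\zeta)-g(z)\bigr)\,d\zeta\ \geq\ 0 .
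\end{equation}

\begin{definition}[Square and Bounded-Square~\cite{CKK10,LY08}]\label{def:square}
Let $\vv z\in\Rp^n$. If $\vv z$ has a zero entry, both rules choose uniformly among the zero entries. Otherwise \emph{Square} chooses $i$ with probability proportional to $z_i^{-2}$. \emph{Bounded-Square} does the same among the \emph{eligible} machines, those with $z_i<2\min_lz_l$. We denote the probabilities of Bounded-Square by $G_i(\vv z)$.
\end{definition}

The \emph{Square mechanism} applies Square, with the payments~\eqref{eq:pay}, to each column of a bid matrix $\vv b$.

\begin{lemma}\label{lem:square}
In the Square mechanism, truthful bidding is a dominant strategy and gives nonnegative utility. Machine $i$ is never paid more than $2\norm{\vv b_l}_1$, for any $l\neq i$. In an equilibrium, each column $\vv b^j$ either is positive and equals $\vv t^j$, or contains a zero; and every zero bid is truthful.
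\end{lemma}

\begin{proof}
Fix a machine $i$ and a task $j$. If the other bids for $j$ are positive, her probability is $g(z)=1/(1+z^2\sum_{l\neq i}b_{lj}^{-2})$. This is strictly decreasing, so by~\eqref{eq:loss} the truth is her only best response. Also $\int_0^\infty g\leq\frac\pi2b_{lj}$ for each $l\neq i$. If another bid is zero, she is paid nothing, and she gets a positive probability exactly when she bids zero. The truth is then a best response, and zero is a best response only if $t_{ij}=0$.
\end{proof}

\section{The Inefficiency of All Randomized Mechanisms}
\label{sec:all}

We begin with the one obstruction that survives randomization. Its proof is the monotonicity argument of~\cite{FGL}, which still applies when the equilibrium lottery is concentrated on a single schedule.

\begin{theorem}\label{thm:exact}
If a randomized mechanism has an equilibrium of expected makespan $\opt(\vv t)$ for every $\vv t$, then its PoA is unbounded. In particular, no mechanism has $\poa=1$.
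\end{theorem}

\begin{proof}
Take two tasks with $t_{11}=t_{22}=1$, $t_{12}=\eta\in(0,1)$, and all other costs equal to $2$. The only optimal schedule puts task $1$ on machine $1$ and task $2$ on machine $2$, so some equilibrium $\vv s$ produces it with probability one. Now lower $t_{11}$ to $0$. The utility of machine $1$ rises by $1$ at $\vv s$ and by at most $1$ at every deviation, so $\vv s$ is still an equilibrium. Its makespan is $1$, while the optimum has dropped to $\eta$.
\end{proof}

The next mechanism comes arbitrarily close to this limit. It follows the machines' unanimous description of the instance, and it checks that description against bids placed in a Square mechanism that is rarely run. Machine indices are taken cyclically.

\begin{definition}[Audit mechanism $\AU_\varepsilon$]
Let $0<\varepsilon\leq1$. Machine $i$ sends bids $\vv b_i\in\Rp^m$ and a \emph{claim} $(B^i,\delta_i)$, where $B^i\in\Rp^{n\times m}$ and $0<\delta_i\leq\varepsilon/n^2$. If all claims equal the same pair $(B,\delta)$, set $\lambda=\delta$. Otherwise set $\lambda=1$.
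\begin{itemize}
\item With probability $\lambda$, allocate as the Square mechanism does on $\vv b$. Otherwise use a fixed optimal schedule for $B$ that places every task whose column has a zero on a machine with a zero entry.
\item Machine $i$ is \emph{accurate} if $B^i_l=\vv b_l$ for all rows $l\neq i$. She is \emph{consistent} if she is accurate, $B^i_i=B^{i+1}_i$ and $\delta_i=\delta_{i+1}$.
\item Machine $i$ is paid $\lambda$ times her Square payment. She also gets a reward of $1$ if she is accurate, and a further $1+4\norm{\vv b_{i+1}}_1$ if she is consistent.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:audit}
For every $n\geq2$, $\poa(\AU_\varepsilon)\leq1+\varepsilon$ and $\pos(\AU_\varepsilon)=1$.
\end{theorem}

\begin{proof}
Let $U_i(\vv b)$ be the utility of machine $i$ in the Square mechanism. Her utility in $\AU_\varepsilon$ is
\[
\lambda U_i(\vv b)-(1-\lambda)\ell_i+\text{rewards},
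\]
where $\ell_i\geq0$ is her true load in the schedule for $B$; this term is absent when the claims differ.

Consider an equilibrium. The bids $\vv b_i$ affect this expression only through $U_i$, and $\lambda>0$. So $\vv b$ is an equilibrium of the Square mechanism, and $0\leq U_i(\vv b)\leq2\norm{\vv b_{i+1}}_1$. By \cref{lem:square}, the matrices $\vv b$ and $\vv t$ differ only in columns where both have a zero, so $\opt(\vv b)=\opt(\vv t)$. Moreover, the schedule for $\vv b$ uses only truthful entries. Each true load in it is therefore at most $\opt(\vv b)\leq\norm{\vv b_{i+1}}_1$.

A machine that is not accurate has utility at most $U_i(\vv b)$. An accurate claim with $\delta_i\neq\delta_{i+1}$ would give her $U_i(\vv b)+1$. Hence all machines are accurate. A machine that is not consistent has utility at most $1+2\norm{\vv b_{i+1}}_1$. Since machine $i+1$ is accurate, the claim $(\vv b,\delta_{i+1})$ would make her consistent, and would give her at least
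\begin{equation}\label{eq:consistent}
2+4\norm{\vv b_{i+1}}_1-\opt(\vv b)\ >\ 1+2\norm{\vv b_{i+1}}_1 .
\end{equation}
Hence all machines are consistent, and all claims equal $(\vv b,\delta)$ for some $\delta$.

Under Square, a task with a zero bid costs nothing. Any other task has expected cost $\sum_it_{ij}^{-1}/\sum_it_{ij}^{-2}\leq n\min_it_{ij}$. Since $\sum_j\min_it_{ij}\leq n\,\opt(\vv t)$, the expected makespan of the equilibrium is at most $(1+\delta n^2)\opt(\vv t)\leq(1+\varepsilon)\opt(\vv t)$.

Finally, for any admissible $\delta$, let every machine bid truthfully and claim $(\vv t,\delta)$. Changing only her bids does not help a machine, by \cref{lem:square}. If she changes her claim, she stops being consistent and gets at most $1+2\norm{\vv t_{i+1}}_1$, which is a loss by~\eqref{eq:consistent}. So this profile is an equilibrium, and letting $\delta\to0$ gives $\pos=1$.
\end{proof}

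\begin{corollary}\label{cor:all}
A pair $(\alpha,\beta)$ is achievable by a randomized mechanism if and only if $\alpha>1$.
\end{corollary}

\section{The Pareto Frontiers of Task-Independent Mechanisms}
\label{sec:ti}

A task-independent mechanism cannot check claims about the whole instance, and the trade-off returns. We prove the two lower bounds first and then give the mechanisms that match the randomized one.

\subsection{PoA/PoS Trade-offs}

Both proofs use a large number $H$ and two kinds of columns. For $i\neq k$ and $r>0$, the \emph{edge} $\vv e(i,k,r)$ has cost $r$ on machine $i$, cost $1$ on machine $k$, and cost $H$ elsewhere. The \emph{loop} $\vv l(i,r)$ has cost $r$ on machine $i$ and cost $H$ elsewhere. The machines given cost $H$ are the \emph{dummies} of the column. Tasks that we do not mention have cost zero on all machines.

Suppose that $\poa\leq\alpha$, for either objective. An instance with a single nonzero column $\vv t^j$ shows that every equilibrium of $\comp_j$ under $\vv t^j$ satisfies
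\begin{equation}\label{eq:dummy}
y^j_i\,t_{ij}\leq\alpha\min_lt_{lj}\qquad\text{for all }i\in N.
\end{equation}

\begin{theorem}\label{thm:det}
If a deterministic task-independent mechanism has $\poa\leq\alpha$ and $\pos\leq\beta$ for reals $\alpha,\beta$, then $(\alpha-1)(\beta-1)\geq(n-1)^2$.
\end{theorem}

We use the thresholds and the pigeonhole step of~\cite[Theorem~9]{FGL}. The difference lies in the instance for the PoS, where each machine is filled with as many copies of its task as will fit.

\begin{proof}
Fix $\varepsilon\in(0,1)$, $T\geq1$ and $H>\alpha T$. By~\eqref{eq:dummy}, no dummy receives a task in any equilibrium below. For a task $j$ and $i\neq k$, let $r^j_{ik}$ be the supremum of those $r>0$ for which some equilibrium of $\comp_j$ under $\vv e(i,k,r)$ gives the task to $i$. By~\eqref{eq:dummy}, all $r<1/\alpha$ qualify and no $r>\alpha$ does. Round $r^j_{ik}$ to the least multiple of $\varepsilon$ that is strictly larger. The number of possible rounded tables is bounded independently of $m$. So for large $m$, at least $nT/\varepsilon$ tasks share one table $(\bar r_{ik})_{i\neq k}$. We use only these tasks.

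Fix $i$. For each $k\neq i$, take a different task and a number $r_k>\bar r_{ik}-2\varepsilon$ such that $i$ wins that task in some equilibrium under $\vv e(i,k,r_k)$. Add the loop $\vv l(i,1)$. The optimum is at most $1$, and in some equilibrium machine $i$ receives all these tasks. Hence
\[
\sum_{k\neq i}\bar r_{ik}\leq\alpha-1+2n\varepsilon .
\]
Now fix $k$. For each $i\neq k$, take $\lfloor T/\bar r_{ik}\rfloor$ tasks with column $\vv e(i,k,\bar r_{ik})$, and add the loop $\vv l(k,T)$. Giving each edge to its machine $i$ and the loop to $k$ shows that the optimum is at most $T$. Since $\bar r_{ik}$ exceeds the thresholds, every equilibrium gives all these tasks to $k$. So $T+\sum_{i\neq k}\lfloor T/\bar r_{ik}\rfloor\leq\beta T$, and
\[
\sum_{i\neq k}\frac1{\bar r_{ik}}\leq\beta-1+\frac nT .
\]
Sum the first inequality over $i$ and the second over $k$. By Cauchy--Schwarz, with sums over ordered pairs,
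\[
n^2(n-1)^2\leq\Bigl(\sum_{(i,k)}\bar r_{ik}\Bigr)\Bigl(\sum_{(i,k)}\frac1{\bar r_{ik}}\Bigr)\leq n^2(\alpha-1+2n\varepsilon)\Bigl(\beta-1+\frac nT\Bigr).
\]
Let $\varepsilon\to0$ and $T\to\infty$.
\end{proof}

Since $\pos\leq\poa$, we may also apply the theorem with $\beta=\alpha$, which gives $\alpha\geq n$. Conversely, for each $\gamma\geq1$ the deterministic task-independent mechanism $\SP_\gamma$ has $\poa\leq1+(n-1)\gamma$ and $\pos\leq1+(n-1)/\gamma$~\cite[Theorems~3, 7 and~8]{FGL}.\footnote{For $\gamma=1$ this is the First-Price auction, where the existence of equilibria depends on tie-breaking. It suffices to attach a priority bit to each bid. There is then an equilibrium in which everyone bids the second-smallest cost and only a fastest machine asks for priority.}

\begin{corollary}\label{cor:det}
A pair $(\alpha,\beta)$ is achievable by a deterministic task-independent mechanism if and only if $\alpha\geq n$ and $(\alpha-1)(\beta-1)\geq(n-1)^2$.
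\end{corollary}

A randomized component need not have a threshold. We therefore fix the cost ratio $r$ and track the largest probability with which machine $i$ can win.

\begin{theorem}\label{thm:rand}
If a randomized task-independent mechanism has $\poa\leq\alpha$ and $\pos\leq\beta$ for reals $\alpha,\beta$, then $(\alpha-1)(\beta-1)\geq(n-1)^2/4$. This holds for both the expected and the fractional makespan.
\end{theorem}

\begin{proof}
Take $m=n$ and fix $r>0$. For $i\neq k$, let $j(i,k)\in\{1,\dots,n-1\}$ be the residue of $i-k$ modulo $n$. This map is injective in each argument when the other is fixed. Let $u_{ik}$ be the supremum, over the equilibria of $\comp_{j(i,k)}$ under $\vv e(i,k,r)$, of the probability that $i$ gets the task. By~\eqref{eq:dummy}, the dummies of any column below receive total probability at most $\eta=n\alpha\max\{1,r\}/H$.

Fix $i$. Give task $j(i,k)$ the column $\vv e(i,k,r)$ for each $k\neq i$, and give task $n$ the column $\vv l(i,1)$. The optimum is at most $1$. The equilibria of the components can be chosen separately, so the expected load of machine $i$ yields
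\begin{equation}\label{eq:lb1}
1-\eta+r\sum_{k\neq i}u_{ik}\leq\alpha .
\end{equation}
Now fix $k$. Give task $j(i,k)$ the column $\vv e(i,k,r)$ for each $i\neq k$, and give task $n$ the column $\vv l(k,r)$. The optimum is at most $r$. Bounding the expected load of machine $k$ from below in every equilibrium yields
\begin{equation}\label{eq:lb2}
r(1-\eta)+\sum_{i\neq k}(1-\eta-u_{ik})\leq\beta r .
\end{equation}
Average~\eqref{eq:lb1} over $i$, divide by $r$, and add the average of~\eqref{eq:lb2} over $k$. The terms $u_{ik}$ cancel. Letting $H\to\infty$, we obtain
\[
n-1\leq\frac{\alpha-1}{r}+r(\beta-1).
\]
The infimum of the right-hand side over $r>0$ is $2\sqrt{(\alpha-1)(\beta-1)}$.
\end{proof}

\subsection{Randomized Mechanisms on the Pareto Frontier}

\begin{definition}[Bounded-Square with an elected favourite, $\BS_\gamma$]\label{def:bs}
Let $\gamma\geq1$. For each task, every machine $i$ sends a bid $b_i\geq0$ and a vote for one machine.
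\begin{enumerate}
\item A machine with a strict majority of the votes is the \emph{favourite} of the task; there may be none. Let $\omega_i=\gamma$ for the favourite and $\omega_i=1$ for all other machines. The \emph{score} of machine $i$ is $z_i=b_i/\omega_i$.
\item Machine $i$ gets the task with probability $G_i(\vv z)$.
\item Let $\mu_i=\min_{l\neq i}z_l$ and $g=G_i(\cdot,\vv z_{-i})$. Machine $i$ is paid $b_i$ if $z_i<\mu_i/2$, and $\omega_iP_g(z_i)$ otherwise. If $n=2$ and the votes agree, each machine also receives a bonus of twice the other's bid.
\end{enumerate}
These steps determine the matrix $x$ of probabilities. To draw the schedule, list for each machine $i$ the tasks with $0<x_{ij}<1$, in nonincreasing order of her bids. Draw $X$ with $\E X=x$ so that, for every prefix $J$ of the list of every machine $i$,
\begin{equation}\label{eq:prefix}
\Bigl\lfloor\sum_{j\in J}x_{ij}\Bigr\rfloor\leq\sum_{j\in J}X_{ij}\leq\Bigl\lceil\sum_{j\in J}x_{ij}\Bigr\rceil .
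\end{equation}
\end{definition}

The last step is a form of the rounding of~\cite{ST93}. To see that it is possible, represent each list by a directed path that ends in a common sink, and let each fractional task send one unit of flow to its positions on these paths. Then~\eqref{eq:prefix} puts integer lower and upper capacities on the path edges. The feasible flow given by $x$ is a convex combination of integral feasible flows.

The votes supply the many equilibria that a small PoS requires. The exception for $z_i<\mu_i/2$ removes the equilibria, familiar from Second-Price auctions, in which a slow machine deters all the others with a very low bid. The next two lemmas make this precise for a single task. In them, $\tau_i=t_i/\omega_i$ is the \emph{true score} of machine $i$.

\begin{lemma}[``Only true scores count'']\label{lem:sound}
Consider an equilibrium of a component of $\BS_\gamma$. If all costs are positive, the allocation probabilities are $G(\tau)$. Otherwise only machines of cost zero can get the task. In both cases, every machine whose probability lies in $(0,1)$ bids her true cost.
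\end{lemma}

\begin{proof}
Fix all votes. The bonus of machine $i$ does not depend on her own bid. The rest of her utility is $\omega_i(P_g(z_i)-\tau_ig(z_i))$, provided that $z_i\geq\mu_i/2$.

Suppose that $\mu_i>0$. Then $g=1$ on $[0,\mu_i/2]$ and $g=0$ on $[2\mu_i,\infty)$. In between, $g(z)=1/(1+z^2\sum_lz_l^{-2})$, where $l$ ranges over the other eligible machines. This set is nonempty and can only grow with $z$, so there $g$ is strictly decreasing with values in $(0,1)$. A score below $\mu_i/2$ is strictly worse than the score $\mu_i/2$, since it gives the same probability and a smaller payment. By~\eqref{eq:loss}, her set of best scores is therefore
\begin{equation}\label{eq:br}
\begin{cases}
\{\mu_i/2\}, & \text{if }\tau_i\leq\mu_i/2,\\
\{\tau_i\}, & \text{if }\mu_i/2<\tau_i<2\mu_i,\\
[2\mu_i,\infty), & \text{if }\tau_i\geq2\mu_i.
\end{cases}
\end{equation}
If $\mu_i=0$, she is paid nothing. Every positive score is then a best response, and zero is one if and only if $t_i=0$.

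It follows that a machine with score zero in equilibrium has cost zero. This proves the lemma when some score is zero. Otherwise, let $i$ have the lowest score. If $i$ is the only eligible machine, then~\eqref{eq:br} gives $\tau_i\leq z_i$ and $\tau_l\geq2z_i>0$ for all $l\neq i$. So $G(\tau)$ also gives the task to $i$, and no other machine has cost zero. If several machines are eligible, each eligible $l$ has $\mu_l/2<z_l<2\mu_l$, so $z_l=\tau_l$. Each ineligible $l$ has $\tau_l\geq2z_i=2\tau_i$. Hence all costs are positive and $G(\vv z)=G(\tau)$.
\end{proof}

\begin{lemma}[``Anyone can be elected'']\label{lem:complete}
For every cost vector and every machine $k$, a component of $\BS_\gamma$ has an equilibrium in which $k$ is the favourite.
\end{lemma}

\begin{proof}
Let everyone vote for $k$. Let $i$ have the lowest true score, and let $\tau'=\min_{l\neq i}\tau_l$. Machine $i$ uses the score $\max\{\tau_i,\tau'/2\}$, and the others bid truthfully. If $\tau'>0$, all these bids are best responses by~\eqref{eq:br}. If $\tau'=0$, they are truthful and $\mu_l=0$ for all $l$, so they are again best responses. All utilities are nonnegative, even without the bonus.

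For $n\geq3$, a single vote cannot change the favourite. For $n=2$, a machine who changes her vote faces an auction with no favourite and no bonus. By~\eqref{eq:pay} it pays her at most twice the other's bid, which is the bonus she gives up.
\end{proof}

We next bound the effect of the rounding. Fix the probabilities $x$ and the lists. For a size matrix $\sigma\in\Rp^{n\times m}$, a probability vector $\theta$ on $N$ and $\vv c\in\Rp^n$, define
\[
\Phi_\theta(\sigma,\vv c)=\sum_i\theta_ic_i+\sum_{i,j}x_{ij}\max\{\theta_i\sigma_{ij},\ \sigma_{ij}-c_i\}.
\]
This function is nondecreasing in $\sigma$ and ignores the entries with $x_{ij}=0$. It is subadditive and positively homogeneous in the pair $(\sigma,\vv c)$.

\begin{lemma}[Rounding]\label{lem:round}
Suppose that $\sigma_{ij}$ is nonincreasing along the list of each machine $i$. Let $I$ be a random machine, possibly dependent on $X$, with distribution $\theta$. Then $\E\sum_j\sigma_{Ij}X_{Ij}\leq\Phi_\theta(\sigma,\vv c)$ for every $\vv c\in\Rp^n$.
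\end{lemma}

Taking $c_i$ to be $1-\theta_i$ times the largest size that machine $i$ can receive recovers the covariance bound of Li~\cite{Li26}. We will need a different choice at the machine with the largest $\theta_i$.

\begin{proof}
We bound the contribution of each event $\{I=i\}$ by the terms of $\Phi_\theta$ with index $i$. This is immediate if $\theta_i=1$, so let $\theta_i<1$. For $z\geq0$, let $Y(z)=\sum_{j:\sigma_{ij}>z}X_{ij}$ and $\nu=\nu(z)=\E Y(z)$. The tasks in this sum form a prefix of the list, together with tasks for which $X_{ij}$ is constant. By~\eqref{eq:prefix}, $Y(z)$ equals $\lfloor\nu\rfloor$ plus a Bernoulli variable of mean $\varphi=\nu-\lfloor\nu\rfloor$. Hence
\[
\E\bigl[\mathbf 1_{I=i}\,Y(z)\bigr]\leq\theta_i\nu+\min\{\theta_i,\varphi\}-\theta_i\varphi\leq\theta_i\nu+(1-\theta_i)\min\{\theta_i,\nu\}.
\]
Integrate over $z\geq0$. Bound the last minimum by $\theta_i$ for $z\leq c_i/(1-\theta_i)$, and by $\nu(z)$ for larger $z$. This gives
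\[
\E\Bigl[\mathbf 1_{I=i}\sum_j\sigma_{ij}X_{ij}\Bigr]\leq\theta_i\sum_jx_{ij}\sigma_{ij}+\theta_ic_i+\sum_jx_{ij}\max\{0,(1-\theta_i)\sigma_{ij}-c_i\},
\]
which is the required bound.
\end{proof}

\paragraph{Notation for the load analysis:} Fix an instance $\vv t$ and an equilibrium. If $\opt(\vv t)=0$, the makespan is zero by \cref{lem:sound}. Otherwise we choose units so that $\opt(\vv t)=1$. Fix an optimal schedule that places each task on a machine of cost zero whenever there is one. Let $o(j)$ be the machine of task $j$ in this schedule, and let $w_j=t_{o(j),j}$. Then
\begin{equation}\label{eq:budget}
\sum_{j:\,o(j)=k}w_j\leq1\qquad\text{for every }k\in N.
\end{equation}
For a task with positive costs, let $\tau_{ij}$ be the true scores and put
\[
a_{ij}=w_j\frac{\tau_{ij}}{\tau_{o(j),j}},
\qquad
d_{ij}=\begin{cases}a_{ij},&\text{if $i$ is the favourite of $j$ and $i\neq o(j)$,}\\0,&\text{otherwise.}\end{cases}
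\]
For the other tasks $w_j=0$, and we put $a_{ij}=d_{ij}=0$. Note that $a_{o(j),j}=w_j$. Whenever $x_{ij}>0$, we have
\begin{equation}\label{eq:split}
a_{ij}\leq2w_j\leq2
\qquad\text{and}\qquad
t_{ij}\leq a_{ij}+(\gamma-1)d_{ij}.
\end{equation}
The first inequality follows from \cref{lem:sound} and \cref{lem:tech}(i) in the appendix. The second is an equality for $i=o(j)$, and for $i\neq o(j)$ it follows from $\tau_{o(j),j}\leq w_j$. Finally, by \cref{lem:sound}, the true costs are nonincreasing along every list.

Part (a) of the next lemma is Li's calculation~\cite{Li26}. Part (b) handles the tasks that are drawn to a wrong favourite. It has to give $n-1$ rather than $n$, although all $n$ machines may lose tasks in this way.

\begin{lemma}\label{lem:est}
Let $n\geq8$ and let $\theta$ be a probability vector on $N$.
\begin{enumerate}
\item[(a)] $\sum_i2\theta_i(1-\theta_i)+\sum_{i,j}\theta_ix_{ij}a_{ij}\leq\frac{n+1}2$.
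\item[(b)] There is $\vv c'\in\Rp^n$ with $\Phi_\theta(d,\vv c')\leq\frac{n-1}2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $u=\norm\theta_2\leq1$. By \cref{lem:tech}(iii), task $j$ contributes at most $w_j(\theta_{o(j)}+u)/2$. By~\eqref{eq:budget}, the left-hand side is at most
\[
2(1-u^2)+\frac{1+nu}2=\frac{n+1}2-(1-u)\Bigl(\frac n2-2(1+u)\Bigr)\leq\frac{n+1}2 .
\]

(b) Let $h$ maximize $\theta_h$ and write $p=\theta_h>0$. Set $c'_h=(1-p^2)/(2p)$, and $c'_i=2$ for $i\neq h$. Then
\[
\sum_i\theta_ic'_i=\frac{1-p^2}2+2(1-p)\leq3(1-p).
\]
Column $j$ of $d$ is zero unless task $j$ has positive costs and a favourite $f\neq o(j)$. We claim that such a task contributes at most $w_j\theta_f/2$ to the second sum in $\Phi_\theta$. We may assume that $x_{fj}>0$. Write $d_{fj}=w_j\rho$. If $f\neq h$, then $d_{fj}\leq c'_f$, so the contribution is $\theta_fw_jx_{fj}\rho$, and $x_{fj}\rho\leq1/2$ by \cref{lem:tech}(ii). If $f=h$, then since $w_j\leq1$ the contribution is at most $w_jx_{hj}\max\{p\rho,\rho-c'_h\}$. By \cref{lem:tech}(iv) this is at most $w_jp/2$, and the claim follows.

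We always have $\theta_f\leq p$. When $o(j)=h$ we also have $\theta_f\leq1-p$, because $f\neq h$. So~\eqref{eq:budget} gives
\[
\Phi_\theta(d,\vv c')\leq3(1-p)+\frac{(n-1)p}2+\frac{1-p}2=\frac{(n-1)p+7(1-p)}2\leq\frac{n-1}2 .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:poa}
For $n\geq8$ and $\gamma\geq1$, $\poa(\BS_\gamma)\leq1+(n-1)\gamma/2$.
\end{theorem}

\begin{proof}
Let $I$ be a machine of largest true load in $X$, and let $\theta$ be its distribution. Put $c_i=2(1-\theta_i)$. Since $a_{ij}\leq2$ on the support of $x$, the value $\Phi_\theta(a,\vv c)$ equals the left-hand side of \cref{lem:est}(a). Take $\vv c'$ from part (b). By \cref{lem:round} and~\eqref{eq:split}, the expected makespan is at most
\[
\Phi_\theta\bigl(\vv t,\vv c+(\gamma-1)\vv c'\bigr)\leq\Phi_\theta(a,\vv c)+(\gamma-1)\Phi_\theta(d,\vv c')\leq\frac{n+1}2+(\gamma-1)\frac{n-1}2=1+\frac{(n-1)\gamma}2 .\qedhere
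\]
\end{proof}

\begin{theorem}\label{thm:pos}
For $n\geq8$ and $\gamma\geq1$, $\pos(\BS_\gamma)\leq1+(n-1)/(2\gamma)$.
\end{theorem}

\begin{proof}
By \cref{lem:complete}, there is an equilibrium in which the favourite of each task $j$ is $o(j)$. In it,
\begin{equation}\label{eq:good}
t_{ij}=a_{ij}/\gamma\leq2/\gamma\qquad\text{whenever $x_{ij}>0$ and $i\neq o(j)$.}
\end{equation}
Tasks that stay on $o(j)$ may be larger than $2/\gamma$, so we truncate and set $\sigma_{ij}=\min\{t_{ij},2/\gamma\}$. These sizes are still nonincreasing along the lists. By~\eqref{eq:good}, the load of machine $i$ is at most
\[
\sum_j\sigma_{ij}X_{ij}+\sum_{j:\,o(j)=i}(w_j-\sigma_{ij}).
\]
Let $\theta$ be the distribution of a machine of largest true load. Apply \cref{lem:round} with $c_i=2(1-\theta_i)/\gamma$. The expected makespan is then at most
\[
\frac1\gamma\sum_i2\theta_i(1-\theta_i)+\sum_i\theta_i\Bigl(\sum_{j:\,o(j)\neq i}\frac{x_{ij}a_{ij}}\gamma+\sum_{j:\,o(j)=i}\bigl(w_j-(1-x_{ij})\sigma_{ij}\bigr)\Bigr).
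\]
For $i=o(j)$ we have $\sigma_{ij}\geq w_j/\gamma$ and $a_{ij}=w_j$, so
\[
w_j-(1-x_{ij})\sigma_{ij}\leq\Bigl(1-\frac1\gamma\Bigr)w_j+\frac{x_{ij}a_{ij}}\gamma .
\]
By~\eqref{eq:budget} and \cref{lem:est}(a), the expected makespan is at most $1-\frac1\gamma+\frac{n+1}{2\gamma}=1+\frac{n-1}{2\gamma}$.
\end{proof}

The condition $n\geq8$ and the correlation between tasks serve only to absorb the rounding error.

\begin{theorem}\label{thm:alln}
Let $n\geq2$ and $\gamma\geq1$.
\begin{enumerate}
\item[(a)] For the fractional makespan, $\BS_\gamma$ has $\poa\leq1+(n-1)\gamma/2$ and $\pos\leq1+(n-1)/(2\gamma)$.
\item[(b)] If $\BS_\gamma$ draws the machines of different tasks independently, then for the expected makespan it has $\poa\leq1+(n+8)\gamma/2$ and $\pos\leq1+(n+8)/(2\gamma)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The equilibria do not depend on how $X$ is drawn from $x$. Let $V_i=\sum_{j:\,o(j)\neq i}a_{ij}X_{ij}$. By~\eqref{eq:budget} and~\eqref{eq:split}, the load of machine $i$ is at most $1+\gamma V_i$ in every equilibrium. By~\eqref{eq:good}, it is at most $1+V_i/\gamma$ when the favourites are the machines $o(j)$. \Cref{lem:tech}(ii) gives $\E V_i\leq\sum_{j:\,o(j)\neq i}w_j/2\leq(n-1)/2$, which proves (a).

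The same lemma and the triangle inequality give $\norm{\E V}_2\leq\sum_jw_j/2\leq n/2$. With independent draws, $\sum_i\operatorname{Var}V_i\leq\sum_{i,j}x_{ij}a_{ij}^2\leq4\sum_jw_j^2\leq4n$. Hence
\[
\E\max_iV_i\leq\sqrt{\E\norm V_2^2}\leq\sqrt{n^2/4+4n}\leq(n+8)/2,
\]
which proves (b).
\end{proof}

\begin{corollary}\label{cor:rand}
Let $n\geq8$. A pair $(\alpha,\beta)$ is achievable by a randomized task-independent mechanism if and only if $\alpha\geq(n+1)/2$ and $(\alpha-1)(\beta-1)\geq(n-1)^2/4$. For the fractional makespan, the same holds for every $n\geq2$.
\end{corollary}

\begin{proof}
For necessity, apply \cref{thm:rand} to $(\alpha,\beta)$ and to $(\alpha,\alpha)$. For sufficiency, use $\BS_\gamma$ with $\gamma=2(\alpha-1)/(n-1)$.
\end{proof}

\Cref{thm:rand} also shows that the bounds in \cref{thm:poa,thm:pos} hold with equality.

\section{Discussion and Future Directions}
\label{sec:discussion}

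\subsection{Few Machines}
\label{sec:few}

For the expected makespan, \cref{cor:rand} is false when $n=2$. To see this, take a task-independent mechanism with finite PoA and $\pos\leq1+1/(2\gamma)$, and let $m=2$. Edges now have no dummies, and either task can serve as the loop in~\eqref{eq:lb2}. Letting $H\to\infty$ there shows that, for either component under $\vv e(i,k,r)$, the supremum of the probability of machine $i$ is at least $1-r/(2\gamma)$.

Give task $1$ the column $\vv e(2,1,\gamma)$ and task $2$ the column $\vv e(1,2,\gamma/2)$. The optimum is at most $1$, and the makespan is always at least $\frac\gamma2(X_{21}+X_{12})$. So $\poa\geq\frac\gamma2\bigl(\frac12+\frac34\bigr)=\frac{5\gamma}8$, which exceeds $1+\gamma/2$ for $\gamma>8$. We leave open the exact frontier for two machines, as well as the following question.
\begin{quote}
\emph{For which $n\in\{3,\dots,7\}$ is the whole curve of \cref{cor:rand} achievable for the expected makespan?}
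\end{quote}

\subsection{Equilibrium Notions}

The proof of \cref{thm:rand} uses only that equilibria of the components can be combined freely, and that every equilibrium restricts to an equilibrium of each component. Our upper bounds, by contrast, are proved for pure equilibria only. It would be interesting to attain the same curve with a PoA guarantee that also covers mixed or correlated equilibria. The audit mechanism relies heavily on the machines knowing each other's costs, as the model allows. It shows that a nontrivial lower bound for all randomized mechanisms must restrict the model further, for example in what the machines know or can communicate.

\subsection{Computation}

The schedule of $\BS_\gamma$ comes from explicit probabilities and one flow decomposition. Only its best equilibrium refers to an optimal schedule. The mechanism $\AU_\varepsilon$ does compute an optimal schedule, but it can use the polynomial-time $2$-approximation of Lenstra, Shmoys and Tardos~\cite{LST90} instead. Inequality~\eqref{eq:consistent} still holds with $2\,\opt(\vv b)$ in place of $\opt(\vv b)$, so the same proof gives $\poa\leq2+\varepsilon$.

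\appendix

\section{A Technical Lemma}

Part (iii) below, and its proof through a sphere identity, are from~\cite{Li26}.

\begin{lemma}\label{lem:tech}
Let $\tau\in(0,\infty)^n$ and $k\in N$. Put $x_i=G_i(\tau)$, $\rho_i=\tau_i/\tau_k$ and $v_i=x_i\rho_i$. Then:
\begin{enumerate}
\item[(i)] $\rho_i<2$ whenever $x_i>0$;
\item[(ii)] $\sum_{i\neq k}v_i^2\leq1/4$;
\item[(iii)] $\sum_i\theta_iv_i\leq(\theta_k+\norm\theta_2)/2$ for every $\theta\in\Rp^n$;
\item[(iv)] $x_i\max\{p\rho_i,\rho_i-c\}\leq p/2$ for all $i\neq k$ and $p\in(0,1]$, where $c=(1-p^2)/(2p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the definition of eligibility. Let $S$ be the set of eligible machines and let $Z=\sum_{i\in S}\rho_i^{-2}$. Then $v_i=1/(\rho_iZ)$ on $S$ and $v_i=0$ elsewhere, so $\norm v_2^2=1/Z$. Part (ii) will give $x_ip\rho_i\leq p/2$, so for (iv) only the second entry of the maximum needs an argument.

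Suppose that $k\in S$. Then $\norm v_2^2=v_k$, so $\sum_{i\neq k}v_i^2+(v_k-\frac12)^2=\frac14$. This gives (ii), and it gives (iii) by Cauchy--Schwarz. For (iv), we have $x_i\leq1/(1+\rho_i^2)$ and
\[
\frac p2(1+\rho_i^2)-(\rho_i-c)=\frac{(p\rho_i-1)^2}{2p}\geq0 .
\]

Suppose that $k\notin S$. Then $\min_l\rho_l\leq1/2$, so $Z\geq4$ and $\norm v_2\leq1/2$. This gives (ii) and (iii). Every eligible $i$ has $\rho_i<1$, and $c\geq1-p$. Hence $\rho_i-c\leq p\rho_i$, which gives (iv).
\end{proof}

\end{document}
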